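\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Inverse problems for networks of elastic strings]{On inverse problems for networks of elastic strings: arbitrary trees and graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in-plane vibrations of a network of elastic strings which is excited and observed at its leaves. Avdonin, Leugering and Mikhaylov recovered a generic tree with constant velocities from measurements at all leaves but one. We show that for generic constant velocities a single leaf is enough, and that the network may contain any number of cycles. The connectivity, the lengths and the stiffness matrices, which encode the velocities and the angles, are determined among all networks with no more edges, apart from one explicitly described ambiguity at rectangular joints. For trees observed at all leaves but one we remove the generic assumptions altogether and allow measurable velocities. Both results hold for spectral data and for dynamical data on a finite time interval. Examples show that the remaining hypotheses cannot be dropped.
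\end{abstract}

\maketitle

\section{Introduction}

Cable nets, trusses and reinforcing grids can usually be reached at a few points only, and one wishes to learn their inner structure from the vibrations recorded there. For the modeling of such structures see Lagnese, Leugering and Schmidt~\cite{LLS}. If a planar network of strings moves in its own plane, every string carries a longitudinal and a transverse wave. The two waves have different velocities and are mixed at the joints according to the angles between the strings. One may therefore hope to find the geometry of the network together with its connectivity and material properties.

Avdonin, Leugering and Mikhaylov~\cite{ALM} did this for trees with constant velocities. Their main theorem says that, under generic assumptions, the Titchmarsh--Weyl matrix at all leaves but one determines the tree. The assumptions enter because lengths are read off from first echoes, which may vanish, and angles from the eigenvectors of matrices which may be scalar. Varying densities were treated by Avdonin, Choque Rivero, Leugering and Mikhaylov~\cite{ACLM}; see also~\cite{ABCM}. These papers build on the scalar theory of Belishev~\cite{B}, Belishev and Vakulenko~\cite{BV}, Yurko~\cite{Y}, and Avdonin and Kurasov~\cite{AK}. The question of what can be detected in a network with a circuit was left open in~\cite{ALM}.

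For scalar equations much is known about cycles. Gutkin and Smilansky~\cite{GS} and Kurasov and Nowaczyk~\cite{KN} recovered a graph with rationally independent lengths from its spectrum. Kostrykin and Schrader~\cite{KS} recovered such a graph from one reflection amplitude, for almost all vertex conditions. They expected that it is enough to exclude integer relations with bounded coefficients. See also Kurasov~\cite{Kur}, Avdonin and Edward~\cite{AE} and, for commensurable lengths, Kaplun~\cite{Kap}. The conditions at a joint of elastic strings contain the unknown angles and velocities, and they form a null set in the class of~\cite{KS}. We know of no earlier uniqueness theorem for the in-plane model on graphs with cycles.

We improve the theorem of~\cite{ALM} in two directions. Theorem~\ref{T:tree} shows that all leaves but one determine \emph{every} tree, even if the velocities are only measurable. Of the off-diagonal data only the static values are needed. Theorem~\ref{T:cycles} shows that \emph{one} leaf determines a generic network with constant velocities and arbitrary cycles, up to an ambiguity at rectangular joints which we describe exactly. Here ``generic'' means finitely many explicit inequalities, so that the expectation of~\cite{KS} holds in our model. They are imposed on only one of the two networks being compared; the other is merely required to have no more edges. Uniqueness for all networks with cycles is false, even if all leaves are observed.

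Several ingredients are borrowed. Recalculating the data for a smaller tree is the leaf peeling of~\cite{AK,Y}. Static data are known to determine a weighted tree in the scalar case, see Gernandt and Rohleder~\cite{GR}. On a single edge we apply a theorem of Langer and Woracek~\cite{LW} and the approximate energy of Colombini, De Giorgi and Spagnolo~\cite{CDS}. The passage to a finite time interval follows Krein's treatment of positive definite functions~\cite{Kr}. Our time for trees is a two-velocity counterpart of the controllability times of Avdonin and Zhao~\cite{AZ}. Regarding the exponentials of the edges as independent variables is customary for quantum graphs, see~\cite{KS,Kur}.

\section{Forward dynamical and spectral problems for the two-velocity system on a graph}

Let $\Om$ be a finite connected graph without loops and multiple edges, whose $N$ edges are straight segments in the plane. The set $\Gamma=\{\gamma_1,\dots,\gamma_m\}$ of its vertices of degree one, the leaves, is assumed nonempty. The other vertices are called internal, and they may have degree two.

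An edge $e$ is identified with $[0,\ell_e]$ by arc length. Let $p_{e1}$ be a unit vector along $e$ and $p_{e2}$ a unit normal. The velocities $k_{e1}(x)$, $k_{e2}(x)$ are measurable functions, bounded above and below by positive constants. The stiffness matrix is
\begin{equation}\label{K}
K(x)=k_{e1}(x)^2\,p_{e1}p_{e1}^\top+k_{e2}(x)^2\,p_{e2}p_{e2}^\top,\qquad x\in e.
\end{equation}
The graph together with $K$ is called a \emph{network}. The optical length of an edge is
\[
\sigma(e)=\max_{a=1,2}\int_e\frac{dx}{k_{ea}(x)} .
\]
Displacements $u$ are written in global Cartesian coordinates. Objects belonging to a second network $\wt\Om$ carry a tilde.

\begin{definition}
Let $u$ and $Ku'$ be absolutely continuous on each edge. The \emph{force} of an edge at its endpoint $v$ is the value of $Ku'$ at $v$, the derivative being taken towards $v$. We say that $u$ satisfies the \emph{compatibility conditions} if at every internal vertex $u$ is continuous and the forces add up to zero.
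\end{definition}

For constant velocities this is the model of~\cite{ALM}.

\subsection{Spectral settings}

We consider the equation
\begin{equation}\label{Sp}
-(Ku')'=\lambda u
\end{equation}
with the compatibility conditions. Together with $u|_\Gamma=0$ it defines a positive self-adjoint operator $L$ in $L_2(\Om;\R^2)$, with quadratic form $\int_\Om u'\cdot Ku'\,dx$. Let $\omega_n^2$, $\omega_n>0$, be its eigenvalues and $\varphi_n$ real orthonormal eigenfunctions. By the min-max principle $\omega_n$ is comparable to $n$. By the equation, the uniform norms of $\varphi_n$ and $K\varphi_n'$ grow at most polynomially. We put $\omega_{-n}=-\omega_n$ and $\varphi_{-n}=\varphi_n$.

\subsection{Dynamical settings}

We fix a nonempty set $\Gamma_0\subset\Gamma$ of \emph{observed} leaves; the other leaves are \emph{clamped}. For a control $f\in C_0^\infty((0,\infty);\R^{2|\Gamma_0|})$ let $u^f$ be the solution of
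\begin{equation}\label{Dyn}
u_{tt}=(Ku_x)_x,\qquad u|_{\Gamma_0}=f,\qquad u|_{\Gamma\setminus\Gamma_0}=0,
\end{equation}
with the compatibility conditions and zero initial data.

\begin{definition}
A \emph{free vibration} is a function $w=\sum_{n\ne0}c_n\varphi_ne^{i\omega_nt}$ with rapidly decreasing coefficients. A number $T_0$ is an \emph{observation time} if the following holds: whenever the force of a free vibration on $\Gamma_0$ vanishes for $|t|<T_1$ with some $T_1>T_0$, it vanishes for all $t$.
\end{definition}

\section{Inverse dynamical and spectral problems. Connection of the data on a finite time interval}

Let $u$ solve \eqref{Sp} with the compatibility conditions, with $u=\xi$ on $\Gamma_0$ and $u=0$ on $\Gamma\setminus\Gamma_0$. Its force on $\Gamma_0$ is $M(\lambda)\xi$, where $M=\{M_{ij}\}$ is the \emph{Titchmarsh--Weyl (TW) matrix}, built of $2\times2$ blocks. For $s\ge0$ the matrix $M(-s^2)$ is real symmetric, and
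\begin{equation}\label{var}
\xi\cdot M(-s^2)\xi=\min\int_\Om\bigl(u'\cdot Ku'+s^2|u|^2\bigr)\,dx ,
\end{equation}
the minimum being taken over continuous $H^1$ functions with these boundary values. The \emph{response operator} $R^T$ maps $f$ to the force of $u^f$ on $\Gamma_0\times(0,T)$.

The directions of the boundary edges are not assumed to be known. Let $O_j\in SO(2)$ be the \emph{local frame} at $\gamma_j$, whose first column points from $\gamma_j$ along its edge. The \emph{spectral inverse problem} is to find the network from the blocks $O_i^\top M_{ij}O_j$. The \emph{dynamical inverse problem} is to find it from $R^T$, written in the same frames. Equality of the data of two networks always means equality in local frames.

In~\cite{ALM} the derivative is recorded instead of the force. For constant velocities those data determine ours, because $s^{-1}K(\gamma_j)^{-1}M_{jj}(-s^2)\to K(\gamma_j)^{-1/2}$ as $s\to\infty$.

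We now connect the two kinds of data, using local frames for the rest of this section. Let $\beta_n$ be the force of $\varphi_n$ on $\Gamma_0$, and let $u_0$ be the solution with boundary values $\xi$ for $\lambda=0$. Green's formula gives $(u_0,\varphi_n)=-\omega_n^{-2}\,\xi\cdot\beta_n$, so that $\sum\omega_n^{-4}|\beta_n|^2<\infty$. The solution for $\lambda=-s^2$ is $L(L+s^2)^{-1}u_0$, and a second use of Green's formula yields
\begin{equation}\label{Mrep}
M(-s^2)=M(0)+\sum_{n\ge1}\frac{s^2\,\beta_n\beta_n^\top}{\omega_n^2(\omega_n^2+s^2)}
=s^3\int_0^\infty e^{-st}g(t)\,dt,
\end{equation}
where
\[
g(t)=\frac{t^2}{2}M(0)+\sum_{n\ge1}\frac{1-\cos\omega_nt}{\omega_n^4}\,\beta_n\beta_n^\top .
\]
Taking the Laplace transform of \eqref{Dyn} we get $(R^Tf)(t)=\int_0^tg(t-t')f'''(t')\,dt'$. Thus $M$ determines $R^T$, and $R^T$ determines the even function $g$ on $(-T,T)$. The Fourier transform of the tempered matrix measure
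\[
\mu=\sum_{n\ne0}\beta_n\beta_n^\top\,\delta_{\omega_n}
\]
is $-2g''''$, so it too is known on $(-T,T)$.

Suppose that $R^T=\wt R^T$, where $T>2T_0$ and $T_0$ is an observation time of $\Om$. Choose $T_1\in(T_0,T/2)$. Let $\mathcal P_a$ be the space of Fourier transforms of smooth vector functions with compact support in $(-a,a)$.

The space $\mathcal P_{T_1}$ is dense in $L_2(\mu)$. Indeed, let $y$ be orthogonal to it, and put $c_n=\beta_n^\top y(\omega_n)$, a square summable sequence. Then the distribution $Y=\sum c_n\beta_ne^{i\omega_nt}$ vanishes on $(-T_1,T_1)$. Its convolution with a mollifier of small support is the force of a free vibration, and so vanishes identically. Hence $Y=0$, which means that $y=0$ in $L_2(\mu)$.

On $\mathcal P_{T/2}$ the norms of $L_2(\mu)$ and $L_2(\wt\mu)$ agree, since they involve the Fourier transforms of the measures on $(-T,T)$ only. The identity on $\mathcal P_{T/2}$ therefore extends to an isometry $V:L_2(\mu)\to L_2(\wt\mu)$. For $|t|<T/2-T_1$ we have $e^{it\omega}\mathcal P_{T_1}\subset\mathcal P_{T/2}$. By density $Ve^{it\omega}=e^{it\omega}V$ for these $t$, and by iteration for all $t$. Consequently
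\[
\int e^{it\omega}\,y^*\,d\mu\,y=\int e^{it\omega}\,y^*\,d\wt\mu\,y,\qquad t\in\R,\quad y\in\mathcal P_{T_1},
\]
and $\mu=\wt\mu$. Now $g=\wt g$ near zero gives $M(0)=\wt M(0)$, and \eqref{Mrep} gives $M=\wt M$. We have proved

\begin{theorem}\label{T:time}
Let $T_0$ be an observation time of $\Om$ and $T>2T_0$. For any network $\wt\Om$ with the same number of observed leaves, $R^T=\wt R^T$ if and only if $M=\wt M$.
\end{theorem}

\section{Solution of the inverse problem. The case of a boundary edge}

\subsection{Recovering the stiffness near a leaf}

We use the following result of Langer and Woracek~\cite{LW}. Let $H$, $\wt H$ be the Hamiltonians of two $2\times2$ canonical systems on $[0,\infty)$ in the limit point case, with Weyl coefficients $q$, $\wt q$, and let $a>0$. Suppose that $q(is)-\wt q(is)=O(e^{(-2a+\eps)s})$ as $s\to+\infty$, for every $\eps>0$. Then $H$ and $\wt H$, restricted to the initial intervals on which $\int_0^x\sqrt{\det H}<a$ and $\int_0^x\sqrt{\det\wt H}<a$, are reparametrizations of each other.

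For a scalar velocity $k$ on the half-line put
\[
m_k(s)=\min\Bigl\{\int_0^\infty(k^2\phi'^2+s^2\phi^2)\,dx:\ \phi(0)=1\Bigr\}.
\]
The equation $-(k^2\phi')'=z^2\phi$ is the canonical system for $(z\phi,-k^2\phi')$ with $H=\diag(1,k^{-2})$, and $q(is)=i\,m_k(s)/s$. A reparametrization between two such Hamiltonians is the identity, because their first entries equal one. Hence
\begin{equation}\label{BM}
m_k-m_{\wt k}\ \text{ is exponentially small as } s\to\infty
\quad\Longrightarrow\quad k=\wt k\ \text{ a.e. near }0 .
\end{equation}

Let $M$ be the $2\times2$ TW matrix of a network at one leaf, and let $[0,\delta]$ be an initial part of the edge at that leaf. Let $k_a$, $p_a$ be the quantities in \eqref{K} for this edge, with $k_a$ continued by $1$ for $x>\delta$. Denote by $m_a^D$ and $m_a^N$ the analogues of $m_{k_a}$ for the interval $[0,\delta]$ with the end $\delta$ fixed and free, respectively. The minimum principles give
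\[
m_a^N\le m_{k_a}\le m_a^D,\qquad
\sum_a m_a^N\,p_ap_a^\top\le M(-s^2)\le\sum_a m_a^D\,p_ap_a^\top .
\]
Let $\psi$ and $\chi=k_a^2\psi'$ solve $\psi=\int_0^xk_a^{-2}\chi$, $\chi=1+s^2\int_0^x\psi$. The constancy of the Wronskian gives $m_a^D-m_a^N=1/(\psi(\delta)\chi(\delta))$. If $k_a\le k_+$, iteration of the integral equations shows that
\[
\psi(\delta)\ge\frac{\sinh(s\delta/k_+)}{k_+s},\qquad \chi(\delta)\ge\cosh(s\delta/k_+).
\]
Therefore $M(-s^2)-\sum_am_{k_a}(s)\,p_ap_a^\top$ is exponentially small.

Suppose that two networks have the same $M$ in global coordinates. Multiplying by $p_a^\top$ on the left and by $\wt p_b$ on the right, we find that $(m_{k_a}-m_{\wt k_b})\,p_a\cdot\wt p_b$ is exponentially small. By \eqref{BM},
\[
p_a\cdot(K-\wt K)\wt p_b=(k_a^2-\wt k_b^2)\,p_a\cdot\wt p_b=0\quad\text{a.e. near }0,\qquad a,b=1,2 .
\]
Thus $K=\wt K$ a.e. near the leaf.

\subsection{Continuation of Cauchy data along an edge}

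Consider one component on an edge, with velocity $k$, and put $\tau=\int_e dx/k$. Let $\Phi(x,\omega)$ be the matrix carrying $(\phi,k^2\phi')$ from $0$ to $x$ for the equation $-(k^2\phi')'=\omega^2\phi$. It is entire in $\omega$, and for every $\eps>0$
\begin{equation}\label{type}
\|\Phi(x,\omega)\|\le C_\eps\exp\bigl(\tau|\operatorname{Im}\omega|+\eps|\omega|\bigr).
\end{equation}
To see this, take a smooth function $\kappa$ with the same bounds as $k$ and put $Z=(\omega\phi,\kappa^{-1}k^2\phi')$. Then
\[
Z_1'=\omega\kappa k^{-2}Z_2,\qquad Z_2'=-\omega\kappa^{-1}Z_1-\kappa'\kappa^{-1}Z_2 .
\]
It follows that $|Z|'\le\bigl(k^{-1}|\operatorname{Im}\omega|+C|\omega||\kappa-k|+|\kappa'|/\kappa\bigr)|Z|$, where $C$ depends only on the bounds of $k$. Choosing $C\|\kappa-k\|_{L_1}<\eps/2$ we obtain \eqref{type}.

Let $Y_x(t)=(\phi,k^2\phi_x)(x,t)$, where $\phi$ is the corresponding component of a free vibration. For $h>0$ put
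\[
G_h(t)=\frac1{2\pi}\int_\R\Phi(x,\omega)\,e^{-h\omega^2+i\omega t}\,d\omega .
\]
For $|t|>\tau+\eps$ we move the contour to $\operatorname{Im}\omega=\operatorname{sgn}(t)(|t|-\tau-\eps)/(2h)$ and get
\[
\|G_h(t)\|\le C_\eps' h^{-1/2}\exp\frac{\eps^2-(|t|-\tau-\eps)^2}{4h}.
\]
So $G_h$ is integrable, and $G_h\to0$ in $L_1(\{|t|\ge\tau+3\eps\})$ as $h\to0$. Termwise convolution of the series for $Y_0$ shows that $G_h*Y_0\to Y_x$ uniformly. The function $Y_0$ is bounded. Hence, if it vanishes for $|t|<T$, then $Y_x$ vanishes for $|t|<T-\tau-3\eps$.

We collect the two results of this section.

\begin{theorem}\label{T:edge}
\textup{(a)} If two networks have the same $2\times2$ TW matrix at a leaf, in global coordinates, then their stiffness matrices, as functions of the distance from that leaf, agree a.e. near zero.

\textup{(b)} If a free vibration $w$ and $Kw_x$ vanish at one end of an edge $e$ for $|t|<T$, then they vanish on all of $e$ for $|t|<T-\sigma(e)$.
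\end{theorem}

\section{Solution of the inverse problem. The case of an arbitrary tree}

Let $\Om$ and $\wt\Om$ be trees with $m$ leaves, with roots $\gamma_m$ and $\wt\gamma_m$, and let all other leaves be observed. We write $\pi[x,y]$ for the path between two points, $\pi_j=\pi[\gamma_m,\gamma_j]$, and
\[
\Om_y=\{x\in\Om:\ y\in\pi[\gamma_m,x]\}
\]
for the part of the tree beyond $y$. In the first two steps we assume only that the two trees have the same matrix $M(0)$ and the same diagonal blocks $M_{jj}(\lambda)$, in local frames.

\subsection{The static data}

For $\eta\in\R^2$ and $j<m$ the function
\[
u(x)=\Bigl(\int_{\pi[\gamma_m,x]\cap\pi_j}K^{-1}\Bigr)\eta
\]
solves \eqref{Sp} with $\lambda=0$ and vanishes at the root. Its force is $\eta$ at $\gamma_j$ and zero at the other observed leaves. Hence $M(0)$ is invertible, and in global coordinates the blocks of its inverse are
\[
C_{ij}=\int_{\pi_i\cap\pi_j}K^{-1}\,dx .
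\]
Every $C_{ij}$ is symmetric and positive definite, since $\pi_i\cap\pi_j$ contains the root edge. The data give us
\[
O_i^\top C_{ij}O_j=(O_i^\top C_{ij}O_i)\,(O_i^\top O_j),
\]
and by uniqueness of the polar decomposition they give $O_i^\top O_j$. After a rotation of $\wt\Om$ we may thus assume that $\wt O_j=O_j$ for all $j<m$. The data then agree in global coordinates.

The function $h(x)=\int_{\pi[\gamma_m,x]}\tr K^{-1}$ maps $\pi_j$ homeomorphically onto $[0,\tr C_{jj}]$, and $\pi_i\cap\pi_j$ onto $[0,\tr C_{ij}]$. Both trees are therefore obtained by the same gluing of the same intervals. This gives a homeomorphism $\iota:\Om\to\wt\Om$ with
\begin{equation}\label{h}
\wt h\circ\iota=h,\qquad \iota(\gamma_j)=\wt\gamma_j,\quad j=1,\dots,m .
\end{equation}

\subsection{Recalculation of the TW matrix}

Call a point $y$ \emph{good} if $\iota$ is an isometry on $\Om_y$ and $\wt K\circ\iota=K$ a.e. on $\Om_y$. The observed leaves are good. Let $y\ne\gamma_m$ be good, and let $M_y$ be the TW matrix of the remaining tree $\overline{\Om\setminus\Om_y}$ at its leaf $y$, all its other leaves being clamped. We claim that $M_y=\wt M_{\iota(y)}$.

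Choose $\gamma_j\in\Om_y$ and $\lambda<0$. Let $U$ be the $2\times2$ matrix solution of \eqref{Sp} equal to $I$ at $\gamma_j$ and to zero at the other leaves. Its Cauchy data at $\gamma_j$ are given by $M_{jj}(\lambda)$, and we continue them along $\pi[\gamma_j,y]$. At a vertex of this path, including $y$ if it is a vertex, the side branches lie in $\Om_y$ and $U$ vanishes at their leaves. Their forces are therefore determined by the value of $U$ at the vertex, and the compatibility conditions give the Cauchy data on the next edge towards the root. Consequently $U(y)$ and $M_y(\lambda)U(y)$ are the same for the two trees.

The matrix $U(y)$ is invertible. Indeed, for $\lambda<0$ a solution on a subtree which vanishes at all ends of the subtree is zero. If $U(y)\xi=0$, then $U\xi$ vanishes on every branch at $y$ which does not contain $\gamma_j$. So it has zero Cauchy data at $y$ in the direction of $\gamma_j$. Repeating the argument at each vertex of $\pi[y,\gamma_j]$ we get $\xi=0$. The claim follows.

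By Theorem~\ref{T:edge}(a), $K$ and $\wt K$ agree as functions of the distance from $y$ and $\iota(y)$ towards the root, for small distances. By \eqref{h}, $\iota$ preserves that distance there. So all points of $\pi[y,\gamma_m]$ close to $y$ are good. Also, a point $y$ is good as soon as all points of $\Om_y\setminus\{y\}$ are good. Passing through the edges from the leaves to the root, we conclude that the root is good.

\subsection{The observation time}

For a vertex $v\ne\gamma_m$ let $e_v$ be the edge leading from $v$ towards the root. Let $d(v)$ be the least sum of the optical lengths of the edges on a path from $v$ to a leaf lying in $\Om_v$. Put
\[
\sigma_*=\max_{v\ne\gamma_m}\bigl(d(v)+\sigma(e_v)\bigr).
\]
This number is at most the optical height of the tree, and it can be much smaller.

Let the force of a free vibration $w$ vanish on $\Gamma_0$ for $|t|<T_1$, where $T_1>\sigma_*$. We show by induction from the leaves that for $|t|<T_1-d(v)$ the function $w$ vanishes on $\Om_v$ and has zero Cauchy data on $e_v$ at $v$. For observed leaves this is the assumption.

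Let $v$ be internal and let $v'$ run over its neighbors in $\Om_v$. By the induction hypothesis and Theorem~\ref{T:edge}(b), $w=0$ on $\Om_{v'}\cup e_{v'}$ for $|t|<T_1-d(v')-\sigma(e_{v'})$. All these intervals are nonempty, so $w=0$ on $\Om_v$ for small $|t|$. The longest of them shows that $w(v,t)=0$ for $|t|<T_1-d(v)$. During that time the energy of $w$ on $\Om_v$ is conserved, and so it is zero. The balance of forces at $v$ completes the induction.

Applying Theorem~\ref{T:edge}(b) to the root edge, we see that $w=0$ on $\Om$ for small $|t|$, and hence for all $t$. Thus $\sigma_*$ is an observation time.

An isometry which preserves $K$ and the local frames preserves the data, by \eqref{var}. Together with Theorem~\ref{T:time}, the three steps above therefore prove

\begin{theorem}\label{T:tree}
Let $\Om$, $\wt\Om$ be arbitrary trees with $m$ leaves and measurable velocities, observed at all leaves but the root. Let $T>2\sigma_*(\Om)$. The following statements are equivalent.
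\begin{enumerate}
\item[(i)] $M=\wt M$.
\item[(ii)] $M(0)=\wt M(0)$, and $M_{jj}=\wt M_{jj}$ for $j=1,\dots,m-1$.
\item[(iii)] $R^T=\wt R^T$.
\item[(iv)] After a rotation of $\wt\Om$, the local frames at the observed leaves agree, and there is an isometry of metric trees $\iota:\Om\to\wt\Om$ with $\iota(\gamma_j)=\wt\gamma_j$ for all $j$ and $\wt K\circ\iota=K$ a.e.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:angles}
If the longitudinal velocity is the larger one, as for physical strings, then the eigenvalues of $K$ give both velocities, and its leading eigenvector gives the direction of the edge. All angles are then determined modulo $\pi$. Nothing more can hold in general, since \eqref{K} is unchanged when $p_{e1}$ is replaced by $-p_{e1}$.
\end{remark}

\begin{remark}\label{R:pair}
A second leaf cannot be left unobserved. Attach at a vertex $v$ two congruent clamped strings with $k_1\ne k_2$, at a right angle to each other. If $B(\lambda)$ is the symmetric TW matrix of the first at $v$ and $S$ is the rotation by $\pi/2$, the pair acts on the rest of the network through
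\[
B+SBS^\top=(\tr B)\,I .
\]
So the pair can be turned about $v$ without changing the data at the other leaves.

Nor can $M(0)$ be omitted from (ii). For a star made of two such pairs, the diagonal blocks in local frames do not depend on the angle between the pairs.
\end{remark}

\begin{remark}
The condition $T>2\sigma_*$ cannot be weakened to $T\ge2\sigma_*$, whatever the combinatorial type of the rooted tree. Take $K=I$ and a root edge longer than all other edges together. Then $\sigma_*$ is the distance from $\Gamma_0$ to the root. By the finite speed of propagation, lengthening the root edge does not change $R^T$ for $T\le2\sigma_*$.
\end{remark}

\section{Solution of the inverse problem. The case of a graph with cycles and one observed leaf}

From now on the velocities are constant on each edge, the graph is arbitrary, and $\Gamma_0=\{\gamma\}$. Every network is rotated so that its local frame at $\gamma$ is the standard one.

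A \emph{channel} is a pair $c=(e,a)$, $a=1,2$. It has the endpoints of $e$, the velocity $k_c$ and the polarization $p_c$. We put
\[
\tau_c=\frac{\ell_e}{k_c},\qquad W_c=k_c\,p_cp_c^\top,\qquad A_v=\sum_{c\text{ at }v}W_c .
\]
The reflection coefficient of the channel $c$ at an internal vertex $v$ is
\[
r_{cv}=2k_c\,p_c\cdot A_v^{-1}p_c-1\in(-1,1).
\]
At a leaf we put $r_{cv}=-1$.

\begin{definition}
A network with $N$ edges is \emph{generic} if
\begin{enumerate}
\item[(G1)] $\sum_cq_c\tau_c\ne0$ for all integers $q_c$, not all zero, with $|q_c|\le2^{2N+1}(2N+1)!$;
\item[(G2)] no reflection coefficient is zero.
\end{enumerate}
\end{definition}

These are finitely many conditions, and $r_{cv}\to-1$ as $k_c\to0$. So for any prescribed graph, lengths and angles, the non-generic velocities lie in a proper algebraic subset of $\R_+^{2N}$.

\begin{definition}
A vertex is \emph{rectangular} if its channels have only two lines of polarization, that is, if its edges are mutually parallel or perpendicular. In particular, leaves are rectangular. The \emph{channel graph} has the channels as its edges, labeled by $(\tau_c,W_c)$. A non-rectangular vertex is one \emph{node} of this graph. A rectangular vertex is split into two nodes, one for each polarization. A node is marked as observed, clamped or free if it comes from $\gamma$, from another leaf or from an internal vertex, respectively.
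\end{definition}

\begin{definition}
Two edges with a common vertex are \emph{twins} if they have equal lengths, are parallel or perpendicular, and their other endpoints are both rectangular.
\end{definition}

\subsection{The TW matrix as a rational function}

Let $x_v\in\R^2$ be the displacement of the vertex $v$, with $x_\gamma=\xi$ and $x_v=0$ at the clamped leaves. For $z=(z_c)\in(-1,1)^{2N}$ put
\[
E_z(x)=\sum_c\frac{k_c}{2}\Bigl[t_c\bigl(p_c\cdot(x_v+x_{v'})\bigr)^2+t_c^{-1}\bigl(p_c\cdot(x_v-x_{v'})\bigr)^2\Bigr],
\qquad t_c=\frac{1-z_c}{1+z_c},
\]
where $v,v'$ are the endpoints of $c$. Define the symmetric matrix $F(z)$ by
\begin{equation}\label{F}
\xi\cdot F(z)\xi=\min E_z(x),
\end{equation}
the minimum being taken over the displacements of the internal vertices. Minimizing in \eqref{var} first on each edge, we obtain
\begin{equation}\label{MF}
M(-s^2)=s\,F(e^{-s\tau}),\qquad e^{-s\tau}=(e^{-s\tau_c})_c .
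\end{equation}
The function $F$ does not depend on the lengths.

The two components of $x_v$ at a rectangular vertex may be regarded as separate variables. Then each node $\nu$ carries a variable $x_\nu$ in the span $X_\nu$ of the polarizations at $\nu$. It follows that $M$ depends only on the channel graph with its labels and marks.

The matrix $F$ is a Schur complement of the matrix of $E_z$. A channel enters the latter through two matrices of rank one, multiplied by $t_c$ and $t_c^{-1}$. As a function of $z_c$, every minor is therefore a linear combination of $1$, $t_c$ and $t_c^{-1}$. Let $P$ be the determinant of the internal block, multiplied by $\prod_c(1-z_c^2)$ and normalized by $P(0)=1$. Then $P$ and the entries of $PF$ are polynomials of degree at most two in each variable.

Let $Q$ be the least common denominator of the entries of $F$, with $Q(0)=1$. It divides $P$, and it has the following two properties.
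\begin{enumerate}
\item[(Q1)] \emph{If $z^\alpha$ occurs in $Q$, then $\sum_{c\text{ at }v}\alpha_c$ is even for every vertex $v$.} Indeed, changing the signs of all $z_c$ at $v$ amounts to replacing $x_v$ by $-x_v$. It preserves $F$, and hence $Q$.
\item[(Q2)] \emph{If $d_c$ is the degree of $Q$ in $z_c$, then $z^d$ occurs in $Q$.} Indeed, $F(1/z)=-F(z)$, so $z^dQ(1/z)$ is a constant multiple of $Q$.
\end{enumerate}

\subsection{Contraction of channels}

Let $J$ be a set of channels without clamped ends. In \eqref{F} give all $z_c$, $c\in J$, a common value tending to $1$. In the limit these channels disappear from $E_z$ and leave the constraints $p_c\cdot x_v=p_c\cdot x_{v'}$. This is the usual penalty limit for nonnegative quadratic functions in finite dimension. We say that $J$ is \emph{contracted}.

For $b\notin J$ put $z_b=\zeta$ and set all remaining variables equal to zero. We write the resulting matrix as $F_J+\Delta_b(\zeta)$, with $\Delta_b(0)=0$. Both terms are determined by $F$ and $J$.

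We compute them when the constraints confine each $x_\nu$ separately to an affine subspace, with direction space $Y_\nu\subset X_\nu$. At observed and clamped nodes $Y_\nu=0$. For $\zeta=0$ the energy is a sum over the nodes. Let $x_\nu^0$ be its minimizer, which is linear in $\xi$. For an end $h$ of $b$, lying at the node $\nu$ of the vertex $v$, put
\[
a_h=\sqrt{k_b}\;p_b\cdot x_\nu^0,\qquad
\rho_h=\max_{0\ne y\in Y_\nu}\frac{k_b(p_b\cdot y)^2}{y\cdot A_vy},\qquad
r_h=2\rho_h-1\in[-1,1],
\]
with $\rho_h=0$ if $Y_\nu=0$. At a node not touched by $J$ we have $r_h=r_{bv}$. Summing over the ends of all channels outside $J$, we have
\begin{equation}\label{F0}
\xi\cdot F_J\xi=\sum_ha_h^2 .
\end{equation}

Number the ends of $b$ by $1$ and $2$. The polarizations of the contracted channels at $\nu$ are orthogonal to $Y_\nu$, so a displacement $y\in Y_\nu$ from the minimizer costs $y\cdot A_vy$. Hence the least cost of moving the end values from $a=(a_1,a_2)$ to $\eta=(\eta_1,\eta_2)$ is $\sum(\eta_i-a_i)^2/\rho_i$; if $\rho_i=0$, then $\eta_i=a_i$. Changing $z_b$ from $0$ to $\zeta$ adds $\eta\cdot\Theta\eta$ to the energy, where
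\[
\Theta=\frac{2\zeta}{1-\zeta^2}\begin{pmatrix}\zeta&-1\\-1&\zeta\end{pmatrix},\qquad
\Theta^{-1}+\diag(\rho_1,\rho_2)=\frac12\begin{pmatrix}r_1&-1/\zeta\\-1/\zeta&r_2\end{pmatrix}.
\]
The minimum over $\eta$ is $a\cdot(\Theta^{-1}+\diag(\rho_1,\rho_2))^{-1}a$, that is,
\begin{equation}\label{test}
\xi\cdot\Delta_b(\zeta)\xi=-\frac{4\zeta\,a_1a_2+2\zeta^2(r_2a_1^2+r_1a_2^2)}{1-r_1r_2\zeta^2}.
\end{equation}
For $J=\emptyset$ the same matrices give the restriction of $P$ to the $z_b$-axis:
\begin{equation}\label{axis}
P(0,\dots,\zeta,\dots,0)=(1-\zeta^2)\det\bigl(I+\Theta\diag(\rho_1,\rho_2)\bigr)=1-r_{bv}r_{bv'}\zeta^2 .
\end{equation}

Call a node \emph{pinned} if $x_\nu$ is forced to be the projection of $\xi$ onto $X_\nu$. The observed nodes are always pinned. Call $J$ \emph{complete} if all nodes touched by $J$ are pinned. For example, the channels of a subtree which contains $\gamma$ and no other leaf form a complete set.

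Let $J$ be complete and let $j_b$ be the number of pinned ends of $b$. Then \eqref{F0} and \eqref{test} become
\begin{equation}\label{pinned}
F_J=\sum_{b\notin J}j_bW_b,\qquad
\Delta_b(\zeta)=
\begin{cases}
0,& j_b=0,\\[1mm]
-\dfrac{2r\zeta^2}{1+r\zeta^2}\,W_b,& j_b=1,\\[3mm]
-\dfrac{4\zeta}{1+\zeta}\,W_b,& j_b=2,
\end{cases}
\end{equation}
where $r$ is the reflection coefficient at the end which is not pinned. Under (G2) the rational function $\Delta_b$ satisfies $\Delta_b(\infty)=-2j_bW_b$. It determines $j_b$, and it determines $W_b$ if $j_b>0$. If $j_b=1$, it also shows whether the other end is clamped, which happens exactly when $r=-1$.

\subsection{Recovering the travel times}

Let $\Om$ be generic, let $\wt\Om$ have $\wt N\le N$ edges, and let $M=\wt M$. We prove that $\wt N=N$ and that, after renumbering the channels,
\begin{equation}\label{same}
\wt\tau=\tau,\qquad \wt F=F,\qquad \wt\Om\text{ satisfies (G2)}.
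\end{equation}

\emph{Step 1. We have $Q=P$.} Given a channel $b$, contract a path with the fewest edges from $\gamma$ to an endpoint of $b$. Then $j_b=1$, and $\Delta_b$ has two finite poles by \eqref{pinned}. Suppose that $Q$ had degree at most one in $z_b$. Then $F_J+\Delta_b$ would be a pointwise limit on $(-1,1)$ of quadratic matrix polynomials divided by linear functions. Normalizing the coefficients of numerator and denominator jointly and passing to a subsequence, we see that such a limit has at most one finite pole. So $Q$ has degree two in each variable, and $Q=P$. By \eqref{axis}, (G2) and (Q2), the monomials $z_c^2$ and $\prod_cz_c^2$ all occur in $Q$.

\emph{Step 2. Rationally independent times.} Suppose that
\begin{equation}\label{ident}
F(e^{-s\tau})=\wt F(e^{-s\wt\tau}),\qquad s>0,
\end{equation}
for some positive vectors $\tau$, $\wt\tau$, where the entries of $\tau$ are rationally independent. In this step they need not be the travel times of the networks.

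The exponents in the Taylor series of $F$ span $\R^{2N}$. Otherwise $F$, and so $Q$, would be invariant under a nontrivial group $z_c\mapsto e^{tw_c}z_c$. This is impossible because $Q$ contains every $z_c^2$. Comparing the Dirichlet series in \eqref{ident}, we see that the rational span of the entries of $\wt\tau$ has dimension at least $2N$. Hence $\wt N=N$, and these entries are rationally independent too.

Let $\mathcal E$ be the ring of finite sums $\sum\kappa_je^{-st_j}$ with real $\kappa_j,t_j$. Consider the ideal of those elements whose product with the matrix \eqref{ident} has entries in $\mathcal E$. The ring $\mathcal E$ is a free module over the Laurent polynomials in the $e^{-s\tau_c}$, with a basis given by representatives of the cosets of $\sum\mathbb Z\tau_c$ in $\R$. Comparing components, we find that the ideal is generated by $Q(e^{-s\tau})$. In the same way it is generated by $\wt Q(e^{-s\wt\tau})$. The units of $\mathcal E$ are the single terms $\kappa e^{-st}$, and both generators tend to $1$ as $s\to\infty$. Therefore
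\[
Q(e^{-s\tau})=\wt Q(e^{-s\wt\tau}).
\]

By Step 1 we can write $2\tau_c=\sum_bB_{cb}\wt\tau_b$, where each row of the square matrix $B$ is a nonzero exponent of $\wt Q$. By (Q1) each row sum is at least two. The frequency $2\sum_c\tau_c$ also occurs, so the vector of column sums is an exponent of $\wt Q$, and each column sum is at most two. Thus all row and column sums equal two.

By (Q1) again, a row consists either of a single entry $2$, or of two entries $1$ at the two channels of one edge of $\wt\Om$. In the second case the column sums force another row to be identical with it, which is impossible because the $\tau_c$ are distinct. So $B/2$ is a permutation matrix. After renumbering, $\wt\tau=\tau$, and rational independence gives $\wt F=F$.

\emph{Step 3. Times satisfying \textup{(G1)}.} By \eqref{MF}, the actual travel times satisfy \eqref{ident}. Let $\mathcal R$ be the set of vectors $(q,\wt q)$ with entries in $\{0,\pm1,\pm2\}$ such that $q\cdot\tau+\wt q\cdot\wt\tau=0$. Multiply \eqref{ident} by $P\wt P$. Each coincidence of two frequencies in the resulting identity is expressed by an element of $\mathcal R$. Hence \eqref{ident} remains true for all positive $(\tau',\wt\tau')\in\mathcal R^\perp$.

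The space $\mathcal R^\perp$ projects onto the whole space of vectors $\tau'$. If not, the span of $\mathcal R$ contains a nonzero vector with zero second part. Choose $j\le2N$ elements of $\mathcal R$ whose second parts form a basis of the span of all second parts. Then there is a further element of $\mathcal R$ linearly independent of them. Cramer's rule gives a combination $(q,0)\ne0$ of these $j+1$ vectors whose entries are determinants of order $j+1$ with entries in $\{0,\pm1,\pm2\}$. So $q\cdot\tau=0$ and $|q_c|\le2^{j+1}(j+1)!$, contrary to (G1).

We may therefore approximate $(\tau,\wt\tau)$ within $\mathcal R^\perp$ by vectors with rationally independent $\tau'$. Apply Step 2 to them and pass to a subsequence on which the permutation is constant. This gives $\wt N=N$, $\wt\tau=\tau$ and $\wt F=F$. Finally, $\wt Q=Q$ has degree two in every variable, so $\wt P=P$. By \eqref{axis}, $\wt\Om$ satisfies (G2). This proves \eqref{same}.

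\subsection{Recovering the channel graph}

We identify the channels of the two networks by \eqref{same}. Let $J$ be the set of channels of a subtree of $\Om$ which contains $\gamma$ and no other leaf. We prove the following statement by induction on the subtree.

\medskip
\noindent$(*)$ \emph{The nodes of the subtree correspond one-to-one to nodes of $\wt\Om$ with the same marks and the same incident channels, and $\wt W_b=W_b$ for all these channels.}
\medskip

If $(*)$ holds, the constraints given by $J$ are the same in both networks, so $J$ is complete in both. For the subtree $\{\gamma\}$ we have $J=\emptyset$, and $(*)$ follows from \eqref{pinned}.

Now add an edge with channels $c,c'$ leading to a new internal vertex $v$. By \eqref{pinned}, in $\wt\Om$ each of $c,c'$ has one pinned end, and their other ends lie at free nodes $\nu,\nu'$. Contract $J'=J\cup\{c,c'\}$. In $\Om$ this set is complete. In $\wt\Om$ the new constraints are
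\[
p_c\cdot x_\nu=p_c\cdot\xi,\qquad p_{c'}\cdot x_{\nu'}=p_{c'}\cdot\xi .
\]
If $\nu=\nu'$, or if both nodes come from rectangular vertices, then $J'$ is complete in $\wt\Om$. We show that no other case occurs.

Suppose that $\nu\ne\nu'$ and that $\nu$, say, is a non-rectangular vertex, with matrix $A=\wt A_\nu$. Then
\[
Y_\nu=p_c^\perp,\qquad x_\nu^0=\frac{p_c\cdot\xi}{p_c\cdot A^{-1}p_c}\,A^{-1}p_c .
\]
Call an end $h$ in $\wt\Om$ \emph{active} if the linear form $a_h$ is not zero. An end of a channel $b\notin J'$ at $\nu$ is inactive exactly when $\wt p_b\cdot A^{-1}p_c=0$. In that case $A^{-1}\wt p_b\in Y_\nu$, so $r_h$ is the ordinary reflection coefficient. The same applies at $\nu'$ if it is non-rectangular. All other inactive ends lie at nodes not touched by $J'$. Thus $r_h\ne0$ at every inactive end, by \eqref{same}.

For each $b\notin J'$ we compare \eqref{test} for $\wt\Om$ with \eqref{pinned} for $\Om$. The latter shows that $\Delta_b(\infty)=-2j_bW_b$ is finite and nonpositive.
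\begin{itemize}
\item If $b$ has no active end, then $\Delta_b=0$.
\item If only the first end is active, then $r_2\ne0$. The behavior at infinity forces $r_1<0$, and $\xi\cdot\Delta_b(\infty)\xi=2a_1^2/r_1$.
\item If both ends are active, then $\Delta_b$ has a term linear in $\zeta$. So $j_b=2$, and the pole at $\zeta=-1$ gives $r_1r_2=1$. The sign at infinity gives $r_1=r_2=-1$.
\end{itemize}
In all three cases $j_b\,\xi\cdot W_b\xi$ is the sum of $a_h^2/|r_h|$ over the active ends of $b$. Summing over $b$, and computing $F_{J'}$ by \eqref{pinned} in $\Om$ and by \eqref{F0} in $\wt\Om$, we obtain
\[
\sum_{h\text{ active}}\frac{a_h^2}{|r_h|}=\xi\cdot F_{J'}\xi=\sum_{h\text{ active}}a_h^2 .
\]
Since $|r_h|\le1$, every active end has $r_h=-1$. At $\nu$ this means that $\wt p_b$ is parallel to $p_c$. So each polarization at $\nu$ is either parallel to $p_c$ or orthogonal to $A^{-1}p_c$. There are then only two lines of polarization at $\nu$, which is a contradiction.

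Hence $J'$ is complete in both networks. By \eqref{pinned}, the channels at $\nu$ and $\nu'$ together are exactly the channels at $v$, each with one end there, and they have the same matrices $W_b$. If $v$ is non-rectangular, they have more than two lines of polarization, so $\nu=\nu'$. If $v$ is rectangular, then $\nu\ne\nu'$, and the channels are divided between $\nu$ and $\nu'$ by polarization, as they are at $v$. This proves $(*)$ for the larger subtree.

In the end the subtree contains all internal vertices, and every channel has an end on it. By \eqref{pinned}, the remaining ends are clamped in both networks. A clamped node carries exactly one channel, so the channel graphs are isomorphic.

\subsection{Recovering the edges}

Suppose that the channel graphs are isomorphic and that $\Om$ has no twins. Let $v$ be a vertex whose nodes correspond to the nodes of a single vertex of $\wt\Om$; this is so for $v=\gamma$. Let $c$ be a channel of an edge $e$ at $v$, and let $c'$ be the channel which forms an edge with $c$ in $\wt\Om$. Then $c'$ is incident to $v$, $p_{c'}\perp p_c$, and $k_{c'}\tau_{c'}=k_c\tau_c$.

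Suppose that in $\Om$ the channel $c'$ belongs to an edge $e'\ne e$. Then $e$ and $e'$ have equal lengths and are parallel or perpendicular. If the other endpoint of either edge were non-rectangular, it would correspond to a whole vertex of $\wt\Om$. It would then carry both $c$ and $c'$, and $e,e'$ would form a multiple edge. So $e,e'$ are twins, which is excluded.

Thus $c$ and $c'$ form an edge in both networks. In both, its other endpoint consists of the nodes at which $c$ and $c'$ end, so the argument can be repeated there. By connectedness the two graphs are isomorphic. The isomorphism preserves $\ell_e=k_c\tau_c$ and $K=(W_c+W_{c'})^2$.

\subsection{The observation time}

If $\beta_n\ne0$, then $M$ has a pole at $\omega_n^2$ by \eqref{Mrep}, and $P(e^{-i\omega_n\tau})=0$ by \eqref{MF}. Write $P=1+\sum_{\alpha\ne0}P_\alpha z^\alpha$. The force $Y$ of any free vibration at $\gamma$ then satisfies
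\[
Y(t)=-\sum_{\alpha\ne0}P_\alpha\,Y(t-\alpha\cdot\tau),\qquad 0<\alpha\cdot\tau\le2\sum_c\tau_c .
\]
If $Y$ vanishes on an interval longer than $2\sum_c\tau_c$, it vanishes at all later times. Being almost periodic, it vanishes identically. So $\sum_c\tau_c$ is an observation time, and Theorem~\ref{T:time} applies.

The results of this section are summarized in

\begin{theorem}\label{T:cycles}
Let $\Om$ be a generic network with $N$ edges, constant velocities and any number of cycles, observed at one leaf $\gamma$. Let $\wt\Om$ be any network with constant velocities and at most $N$ edges, observed at one leaf $\wt\gamma$ and rotated so that the two local frames agree. Let $T>2\sum_c\tau_c$, the sum being taken over the channels of $\Om$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The $2\times2$ matrices $M$ and $\wt M$ coincide.
\item[(ii)] $R^T=\wt R^T$.
\item[(iii)] The channel graphs are isomorphic, with their labels and marks.
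\end{enumerate}
If $\Om$ has no twins, in particular if adjacent edges have different lengths, they are also equivalent to
\begin{enumerate}
\item[(iv)] There is an isomorphism of the graphs $\Om$ and $\wt\Om$ which takes $\gamma$ to $\wt\gamma$ and preserves the length and the stiffness matrix of every edge.
\end{enumerate}
\end{theorem}

\begin{remark}
If the longitudinal velocities are the larger ones, (iv) gives each edge vector up to sign, as in Remark~\ref{R:angles}. Cycles reduce this ambiguity. Suppose that no proper nonempty subset of the edge vectors of an oriented cycle adds up to zero. Then the signs must agree along that cycle. If this holds for all cycles, every $2$-connected part of the network is determined in the plane up to a translation and a half-turn.
\end{remark}

\begin{remark}\label{R:sharp}
None of the following four hypotheses can be dropped.

(a) \emph{Condition \textup{(G1)}.} Attach the pair of Remark~\ref{R:pair} obliquely to one observed string, all three strings having the velocities $2$ and $1$. Then $A_v=\diag(5,4)$ and (G2) holds, but the pair can be turned without changing $M$. The argument of Remark~\ref{R:pair} applies equally to two congruent triangles attached at $v$, one being the other rotated by $\pi/2$. So a network with cycles need not be determined even by all of its leaves.

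(b) \emph{Condition \textup{(G2)}.} Let $D=\diag(d_1,d_2)$. Consider two T-shaped stars with edges parallel to the axes, observed at the leaf of the first edge:
\[
\begin{array}{ll}
K^{1/2}=2D,\ D,\ D, &\quad \text{lengths } 2a,\ b,\ b+c;\\[1mm]
K^{1/2}=2D,\ 2D,\ 4D, &\quad \text{lengths } 2(a+b),\ 2b,\ 4c.
\end{array}
\]
No order of the two velocities on an edge is imposed here. The two polarizations decouple. For $d=d_1,d_2$ put $\theta=\tanh(sb/d)$, $y=\coth(sc/d)$ and $y'=2/\theta+4y$. The TW functions of the parts beyond the distance $2a$ from the observed leaf, divided by $sd$, are
\[
\frac1\theta+\frac{y+\theta}{1+y\theta}\qquad\text{and}\qquad 2\,\frac{y'+2\theta}{2+y'\theta}.
\]
Both equal $(1+2y\theta+\theta^2)/(\theta+y\theta^2)$, so $M=\wt M$. This is a form of Kuroda's identity for transmission lines, see~\cite{Po}. For suitable $a,b,c,d_1,d_2$ the six travel times of each star are rationally independent, and the channel graphs are different.

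(c) \emph{Absence of twins in \textup{(iv)}.} Take a T-shaped star observed at its stem, with arms of equal length and generic velocities. Exchanging the transverse velocities of the arms changes the network but not its channel graph.

(d) \emph{The bound on the number of edges.} Take a chain of five edges going right, up, right, down, right, with vertical edges of equal length and generic velocities. Halve the lengths and velocities of the three middle edges, and add their mirror image in the horizontal axis. Each copy has the same travel times as the original three edges and contributes half of their TW matrix. The new network has a cycle, yet its TW matrix at both leaves is that of the chain.
\end{remark}

\section{Conclusion and open problems}

For trees of straight strings the uniqueness question is settled without generic assumptions. All leaves but one determine everything that enters the equations, and fewer leaves do not suffice in general. For networks with circuits and generic constant velocities, the question raised in~\cite{ALM} has the following answer: among networks with no more edges, one leaf detects exactly the channel graph, and hence the whole network if there are no twins. Without generic assumptions uniqueness fails.

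Some questions remain. We do not claim that the time in Theorem~\ref{T:cycles} or the bound in (G1) is optimal, and the time in Theorem~\ref{T:tree} is shown to be sharp only in the worst case. We have not described all networks with given non-generic data. Variable velocities on graphs with cycles, stability of the reconstruction, and frames of beams are not treated here.

\end{document}
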